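\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\G}{{\mathcal G}_2}
\newcommand{\BBS}{\overline{BS}}
\newcommand{\BS}{\overline{BS}(m,\xi)}
\newcommand{\Mx}{\overline{M}_\xi}
\newcommand{\eps}{\varepsilon}

\title{Limits of Baumslag-Solitar groups\\ through free groups on cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Guyot and Stalder which
classifies the limits of Baumslag-Solitar groups in terms of $m$-adic
integers. Each limit is identified with an explicit two-generated
subgroup of the semidirect product of a free group with $\Z\wr\Z$. The
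same description shows that the limits exist, depend continuously on
the parameter, are free-by-$(\Z\wr\Z)$ and are not finitely presented.
\end{abstract}

\section*{Introduction}

Groups endowed with an ordered pair of generators form a compact space
$\G$, introduced by Grigorchuk \cite{Gri84}, in which two groups are
close when they have the same short relations. This article is about
the accumulation points in $\G$ of the Baumslag-Solitar groups
\cite{BS62}
\[
BS(m,n)=\langle a,b \mid ab^ma^{-1}=b^n\rangle ,
\]
where $m\neq0$ is fixed and $n\neq 0$ varies.

Stalder \cite{Sta06} showed that the limit
\[
\BS=\lim_{i\to\infty}BS(m,n_i)
\]
exists whenever the integers $n_i$ tend to $\xi$ in the ring $\Z_m$ of
$m$-adic integers and $|n_i|$ tends to infinity. Guyot and Stalder
\cite{GS08} then proved the next two theorems. We prove them again in
Section \ref{SecParam}, together with the existence of the limit.

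\begin{theoremIntro}[Theorem \ref{ThmClass} and Corollary \ref{CorInj}]
\label{IntroClass}
Let $m\in\Z\setminus\{0\}$ and $\xi,\eta\in\Z_m$. The marked groups
$\BS$ and $\BBS(m,\eta)$ coincide if and only if $\gcd(\xi,m)$ and
$\gcd(\eta,m)$ are the same number $d$, and $\xi/d$ and $\eta/d$ have
the same image in $\Z_{m/d}$. In particular, distinct invertible
$m$-adic integers give distinct limits.
\end{theoremIntro}

\begin{theoremIntro}[Theorem \ref{ThmCont}]\label{IntroCont}
The marked group $\BS$ depends continuously on $\xi\in\Z_m$.
\end{theoremIntro}

The proofs in \cite{Sta06,GS08} reduce a word by Britton's lemma in
infinitely many groups $BS(m,n)$ at once. They follow the exponents of
$b$ through each cancellation, by means of the quotients and remainders
of an iterated Euclidean division. The sequel \cite{GS12} describes the
limits as HNN extensions, but it builds on this analysis.

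Here we label each letter $a^{\pm1}$ of a word by an element of
$W=\Z\wr\Z=\Z[t^{\pm1}]\rtimes\Z$. The labels are assigned once and do
not depend on $n$. Reduction in $BS(m,n)$ becomes free reduction of the
labels, read modulo an additive subgroup $M_n$ of $\Z[t^{\pm1}]$. It
remains to find the limit of the subgroups $M_n$, which is a question
about one polynomial at a time. The outcome is the following.

\begin{theoremIntro}[Theorem \ref{ThmModel}]\label{IntroModel}
The limit $\BS$ is a subgroup, with explicit generators, of
$F\rtimes W$, where $F$ is the free group on the set $W/\Mx$ and $\Mx$
is a group of polynomials defined by a congruence.
\end{theoremIntro}

Section \ref{SecStruct} recovers two more results in a few lines each.
The first was obtained in \cite{GS08} from an action on a limit of
Bass-Serre trees. The second is proved there for $\xi\notin m\Z_m$ and
for $|m|=1$, and the remaining case is covered by \cite{GS12}.

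\begin{theoremIntro}[Theorems \ref{ThmExt} and \ref{ThmInfPres}]
Every group $\BS$ has a free normal subgroup with quotient $\Z\wr\Z$,
and none of them is finitely presented.
\end{theoremIntro}

We do not revisit the explicit presentations given in
\cite{GS08,GS12}.

\paragraph{Earlier ideas.}
Colouring the stable letters so as to reduce the word problem of
$BS(m,n)$ to that of a free group is the idea of Wei\ss's logspace
algorithm \cite[Section 3]{Wei16}. Our Lemma \ref{LemWord} is an
algebraic form of it, in the style of the Magnus embedding
\cite{Mag39}. Deducing convergence of groups from convergence of
subgroups or ideals is also known: see \cite[Section 2.9]{CG05} for
amalgams and HNN extensions, and \cite{Guy12} for metabelian groups.
Polynomials evaluated at $n/m$ occur throughout \cite{Sta06,GS08,GS12},
and $\Mx$ appears in \cite{GS12} as an edge group, with a recursively
defined basis. The words which detect $\xi$ in the proof of Theorem
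\ref{ThmClass} are those of \cite[Lemma 3]{Sta06}. Our contribution is
to construct the limit first, in closed form, and to read the theorems
from it. No result of these papers is used below, nor is Britton's
lemma.

\section{Definitions and preliminaries}\label{SecPrelim}

A non-zero integer $m$ is fixed throughout.

\subsection{Residues of $m$-adic integers}

The ring $\Z_m=\varprojlim\Z/m^h\Z$ is compact and has no additive
torsion. It is the zero ring if $|m|=1$. If $N$ divides a power of $m$,
then $\Z_m/N\Z_m=\Z/N\Z$, so each $\xi\in\Z_m$ has a residue modulo
$N$. This residue is a locally constant function of $\xi$. To $\xi$ we
attach
\[
d=\gcd(\xi,m)\geqslant1,\qquad \mu=m/d,\qquad
\hat\xi=\text{the image of $\xi/d$ in $\Z_\mu$}.
\]
The number $d$ depends only on $\xi$ modulo $m$, and $\hat\xi$ is
invertible in $\Z_\mu$. For an integer $e$, the congruence
$e\equiv\xi\pmod{d\mu^k}$ holds if and only if $d$ divides $e$ and
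$e/d\equiv\hat\xi\pmod{\mu^k}$.

\subsection{Marked groups}

Let $\F$ be the free group on $a,b$. A \emph{marked group} is a
quotient of $\F$, and $\G$ is the compact metrizable space of these
quotients. A sequence $(G_i)$ converges to $G$ when, for every
$w\in\F$ and all $i$ large enough, $w$ is trivial in $G_i$ if and only
if it is trivial in $G$.

\subsection{The groups $G(M)$}

Set $\Lambda=\Z[t^{\pm1}]$. We write the elements of
$W=\Z\wr\Z=\Lambda\rtimes\Z$ as $b^Pa^h$, with $P\in\Lambda$ and
$h\in\Z$, so that
\[
b^Pb^Q=b^{P+Q},\qquad ab^Pa^{-1}=b^{tP}.
\]
We identify $\Lambda$ with a normal subgroup of $W$ via $P\mapsto b^P$.
Let $q:\F\to W$ be the surjection sending $a$ to $a$ and $b$ to
$b=b^1$.

For an additive subgroup $M$ of $\Lambda$, let $F_M$ be the free group
on the set $W/M$, and let $x(g)$ denote the basis element $gM$. The
group $W$ acts on $F_M$ by $g\cdot x(g')=x(gg')$.

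\begin{definition}
The marked group $G(M)$ is the image of the homomorphism
\[
\rho_M:\F\to F_M\rtimes W,\qquad
a\mapsto(x(a),a),\quad b\mapsto(1,b).
\]
\end{definition}

Write $\rho_M(w)=(c_M(w),q(w))$. For
$w=b^{e_0}a^{\eps_1}b^{e_1}\cdots a^{\eps_\ell}b^{e_\ell}$ with
$\eps_j=\pm1$, multiplying out gives
\begin{equation}\label{EqLabels}
c_M(w)=x(g_1)^{\eps_1}\cdots x(g_\ell)^{\eps_\ell}.
\end{equation}
Here $g_j$ is the image in $W$ of the prefix of $w$ which stops just
after $a^{\eps_j}$ if $\eps_j=1$, and just before it if $\eps_j=-1$.
For instance, the word $u_e=ab^ma^{-1}b^{-e}$ has
$c_M(u_e)=x(a)x(ab^m)^{-1}$, so that
\begin{equation}\label{EqU}
\rho_M(u_e)=(1,b^{mt-e})\qquad\text{if } m\in M.
\end{equation}

\begin{lemma}\label{LemLocal}
For each $w\in\F$ there is a finite set $S_w\subset\Lambda$ such that
whether $c_M(w)=1$ depends only on $M\cap S_w$.
\end{lemma}

\begin{proof}
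The triviality of the product \eqref{EqLabels} depends only on which of
its letters are equal, that is, on which of the elements $g_j^{-1}g_k$
lie in $M$. These elements do not depend on $M$.
\end{proof}

\section{Parametrization of the limits}\label{SecParam}

We first classify the groups $\BS$, and then show that they vary
continuously.

\subsection{When two limits coincide}

\begin{theorem}\label{ThmClass}
For $\xi,\eta\in\Z_m$, one has $\BS=\BBS(m,\eta)$ in $\G$ if and only
if $\gcd(\xi,m)=\gcd(\eta,m)$ and $\hat\xi=\hat\eta$.
\end{theorem}

An invertible $\xi$ has $d=1$ and $\hat\xi=\xi$, whence:

\begin{corollary}\label{CorInj}
The map $\xi\mapsto\BS$ is injective on the invertible elements of
$\Z_m$.
\end{corollary}

To describe the limit, we set
\[
\Mx=\big\{\,dQ \ :\ Q\in\Z[t],\ \ Q(\hat\xi/\mu)\in\mu\Z_\mu\,\big\},
\]
where $Q$ is evaluated in $\Z_\mu[1/\mu]$. This is an additive subgroup
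of $\Z[t]$ which contains $m$. For $Q=q_0+q_1t+\dots+q_kt^k$, the
condition on $Q$ is the congruence
\begin{equation}\label{EqCong}
q_0\mu^k+q_1\mu^{k-1}\hat\xi+\dots+q_k\hat\xi^{\,k}\equiv0
\pmod{\mu^{k+1}}.
\end{equation}
It always holds if $|\mu|=1$.

\begin{theorem}\label{ThmModel}
Let $(n_i)$ be a sequence of non-zero integers with $n_i\to\xi$ in
$\Z_m$ and $|n_i|\to\infty$. Then $BS(m,n_i)$ converges to $G(\Mx)$. In
other words, $\BS$ exists and equals $G(\Mx)$.
\end{theorem}

The parameter $\xi$ will be recovered from commutation relations.

\begin{lemma}\label{LemTest}
Let $M$ be a subgroup of $\Z[t]$, let $k\geqslant1$ and let $u\in\F$
satisfy $\rho_M(u)=(1,b^P)$. Then $a^kua^{-k}$ commutes with $b$ in
$G(M)$ if and only if $P,tP,\dots,t^{k-1}P$ all lie in $M$.
\end{lemma}

\begin{proof}
We have $\rho_M(a^kua^{-k})=(f,b^{t^kP})$, where
\[
f=x(a)\,x(a^2)\cdots x(a^k)\,
\Big(x(ab^{t^{k-1}P})\,x(a^2b^{t^{k-2}P})\cdots x(a^kb^{P})\Big)^{-1}.
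\]
This element commutes with $(1,b)$ if and only if $b\cdot f=f$. Now $b$
permutes the basis of $F_M$ and moves every letter occurring in $f$:
indeed $b\cdot x(a^hb^R)=x(a^hb^{R+t^{-h}})$, and $t^{-h}\notin M$ for
$h\geqslant1$. So $b\cdot f=f$ if and only if $f=1$. Finally, $f=1$ if
and only if the two positive words in its expression agree letter by
letter, which is the stated condition.
\end{proof}

Let us deduce the classification before proving Theorem \ref{ThmModel}.

\begin{proof}[Proof of Theorem \ref{ThmClass}]
The group $\Mx$ is defined in terms of $d$ and $\hat\xi$ alone, so the
condition is sufficient by Theorem \ref{ThmModel}.

Conversely, let $e\in\Z$ and $j\geqslant0$. The polynomial $t^j(mt-e)$
lies in $\Mx$ if and only if $d$ divides $e$ and
$(\hat\xi/\mu)^j(\hat\xi-e/d)\in\mu\Z_\mu$. As $\hat\xi$ is invertible,
this means that $e\equiv\xi\pmod{d\mu^{j+1}}$. By \eqref{EqU} and Lemma
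\ref{LemTest} we get, for all $k\geqslant1$,
\[
a^ku_ea^{-k}\text{ commutes with $b$ in }\BS
\quad\Longleftrightarrow\quad e\equiv\xi\pmod{d\mu^k}.
\]
Taking $k=1$, we see that the marked group determines $\xi$ modulo $m$,
hence $d$. Letting $k$ vary, it then determines $\hat\xi$.
\end{proof}

Theorem \ref{ThmModel} rests on two lemmas. The first solves the word
problem of $BS(m,n)$ in terms of the subgroups
\[
I_n=(mt-n)\Lambda\qquad\text{and}\qquad M_n=m\Z+I_n
\]
of $\Lambda$. Evaluation at $t=n/m$ sends $I_n$ to $0$ and $M_n$ into
$m\Z$.

\begin{lemma}\label{LemWord}
Let $n\neq0$. A word $w$ is trivial in $BS(m,n)$ if and only if
$q(w)\in I_n$ and $c_{M_n}(w)=1$.
\end{lemma}

\begin{proof}
The subgroup $I_n$ is normal in $W$ and contained in $M_n$. It
therefore acts trivially on $F_{M_n}$ and is normal in
$F_{M_n}\rtimes W$. The words satisfying both conditions form its
preimage $K$ under $\rho_{M_n}$. By \eqref{EqU}, the normal subgroup
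$K$ contains the defining relator $u_n$ of $BS(m,n)$, and hence every
word which is trivial in $BS(m,n)$.

Conversely, let
$w=b^{e_0}a^{\eps_1}b^{e_1}\cdots a^{\eps_\ell}b^{e_\ell}$ lie in $K$.
By the above, we may assume that $\ell$ is minimal among all words
representing the same element of $BS(m,n)$. Suppose that $\ell>0$.
Since the product \eqref{EqLabels} is trivial, two adjacent letters
cancel: there is $j$ with $\eps_{j+1}=-\eps_j$ and
$g_j^{-1}g_{j+1}\in M_n$.
\begin{itemize}
\item If $\eps_j=1$, then $g_j^{-1}g_{j+1}=b^{e_j}$. Evaluating at
$n/m$ shows that $m$ divides $e_j$.
\item If $\eps_j=-1$, then
$g_j^{-1}g_{j+1}=a^{-1}b^{e_j}a=b^{e_jt^{-1}}$. Evaluating at $n/m$
shows that $n$ divides $e_j$.
\end{itemize}
In both cases $a^{\eps_j}b^{e_j}a^{\eps_{j+1}}$ is a power of $b$ in
$BS(m,n)$, contrary to minimality. Thus $w=b^{e_0}$ with $e_0\in I_n$,
and evaluation gives $e_0=0$.
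\end{proof}

The second lemma finds the limits of $I_n$ and $M_n$.

\begin{lemma}\label{LemLimit}
Let $(n_i)$ be as in Theorem \ref{ThmModel} and let $P\in\Lambda$. For
all $i$ large enough,
\[
P\in I_{n_i}\iff P=0,\qquad\qquad P\in M_{n_i}\iff P\in\Mx .
\]
\end{lemma}

\begin{proof}
A non-zero Laurent polynomial has finitely many roots, which gives the
first equivalence. For large $i$ we have $n_i=d\nu_i$ with $\nu_i$
prime to $\mu$. By Gauss's lemma, $(\mu t-\nu_i)\Lambda$ is the kernel
of evaluation at $\nu_i/\mu$, so
\[
M_{n_i}=d\big(\mu\Z+(\mu t-\nu_i)\Lambda\big)
=\big\{\,dQ\ :\ Q\in\Lambda,\ \ Q(\nu_i/\mu)\in\mu\Z\,\big\}.
\]
We may therefore assume that $P=dQ$. Write $Q=Q_++Q_-$, where
$Q_+\in\Z[t]$ has degree at most $k$ and $Q_-\in t^{-1}\Z[t^{-1}]$.

If $Q_-\neq0$, then $P\notin\Mx$. The real numbers $Q_-(\nu_i/\mu)$
tend to $0$ and are eventually non-zero, whereas
$Q_+(\nu_i/\mu)\in\mu^{-k}\Z$. So for large $i$ their sum is not an
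integer, and $P\notin M_{n_i}$.

If $Q_-=0$, the condition $Q(\nu_i/\mu)\in\mu\Z$ is the congruence
\eqref{EqCong} with $\nu_i$ in place of $\hat\xi$. It is equivalent to
\eqref{EqCong} for large $i$, since then
$\nu_i\equiv\hat\xi\pmod{\mu^{k+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmModel}]
Fix $w\in\F$. By Lemma \ref{LemLimit}, for large $i$ we have
$M_{n_i}\cap S_w=\Mx\cap S_w$, and $q(w)\in I_{n_i}$ if and only if
$q(w)=1$. For these $i$, Lemmas \ref{LemWord} and \ref{LemLocal} show
that $w$ is trivial in $BS(m,n_i)$ if and only if $q(w)=1$ and
$c_{\Mx}(w)=1$, that is, if and only if $w$ is trivial in $G(\Mx)$.
\end{proof}

\subsection{Continuity and convergent sequences}

\begin{theorem}\label{ThmCont}
The map $\Z_m\to\G$, $\xi\mapsto\BS$, is continuous.
\end{theorem}

\begin{proof}
By \eqref{EqCong}, whether a given polynomial of degree at most $k$
lies in $\Mx$ depends only on $\xi$ modulo $m^{k+1}$. By Lemma
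\ref{LemLocal}, the triviality of a given word in $G(\Mx)$ is then a
locally constant function of $\xi$.
\end{proof}

The convergence criteria of \cite[Section 2]{GS08} follow by
compactness.

\begin{corollary}
Let $(\xi_i)$ be a sequence in $\Z_m$. The groups $\BBS(m,\xi_i)$
converge if and only if $\gcd(\xi_i,m)$ is eventually equal to some $d$
and the images of $\xi_i/d$ converge in $\Z_{m/d}$. If the $\xi_i$ are
non-zero integers with $|\xi_i|\to\infty$, the same criterion holds for
the groups $BS(m,\xi_i)$.
\end{corollary}

\begin{proof}
By Theorems \ref{ThmCont} and \ref{ThmModel}, the accumulation points
of either sequence of groups are the $\BS$ with $\xi$ an accumulation
point of $(\xi_i)$. By Theorem \ref{ThmClass}, the sequence converges
exactly when all these $\xi$ give the same pair $(d,\hat\xi)$. This is
the stated condition, because $\xi\mapsto(d,\hat\xi)$ is a continuous
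map from $\Z_m$ to the compact space $\bigsqcup_{d\mid m}\Z_{m/d}$.
\end{proof}

\section{Structure of the limits}\label{SecStruct}

\subsection{A free normal subgroup}

\begin{theorem}\label{ThmExt}
For every $\xi\in\Z_m$, the map $q$ induces a surjection
$\BS\to\Z\wr\Z$ whose kernel is free.
\end{theorem}

\begin{proof}
By Theorem \ref{ThmModel}, this surjection is the restriction to
$G(\Mx)$ of the projection $F_{\Mx}\rtimes W\to W$. Its kernel is a
subgroup of the free group $F_{\Mx}$.
\end{proof}

We draw the same consequences as in \cite{GS08}.

\begin{corollary}
The group $\BS$ is residually solvable and has the Haagerup property.
\end{corollary}

\begin{proof}
Since $W$ is metabelian, the second derived subgroup of $\BS$ is free,
so the derived series has trivial intersection. Free groups have the
Haagerup property, and so does any countable group having a normal
subgroup with this property and an amenable quotient
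\cite[Example 6.1.6]{CCJJV}.
\end{proof}

\subsection{No limit is finitely presented}

\begin{theorem}\label{ThmInfPres}
For every $\xi\in\Z_m$, the group $\BS$ is not finitely presented.
\end{theorem}

\begin{proof}
Otherwise $\BS=G(\Mx)$ has a finite presentation on the generators
$a,b$. Let $M^{(k)}$ be the subgroup of $\Mx$ formed by the polynomials
of degree less than $k$. For large $k$, Lemma \ref{LemLocal} shows that
the relators of this presentation are trivial in $G(M^{(k)})$, which is
thus a marked quotient of $G(\Mx)$.

Set $e=m^{k+1}$. By \eqref{EqCong}, the polynomials $e,te,\dots,t^ke$
lie in $\Mx$, but the last one does not lie in $M^{(k)}$. By Lemma
\ref{LemTest}, the word $a^{k+1}b^ea^{-k-1}$ commutes with $b$ in
$G(\Mx)$ and not in its quotient $G(M^{(k)})$, which is absurd.
\end{proof}

\end{document}
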